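\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\I{\mathbb{I}}
\def\s{\square}
\def\de{\mathcal{D}}
\def\T{\mathcal{T}}
\def\DB{\partial_{\mathcal B}}
\def\dd{\mathsf{d}}
\def\j{\mathrm{i}}
\def\e{\epsilon}
\def\w{\omega}
\def\su{\mathrm{sum}}
\def\mx{\mathrm{max}}
\def\red{\mathrm{red}}
\def\Alt{\operatorname{Alt}}
\def\Cone{\operatorname{Cone}}

\begin{document}

\title{The Abel--Jacobi Map for Higher Chow Groups with Modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
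\subjclass{14C25, 14C30, 19E15}
\keywords{Abel--Jacobi map, regulator, relative Deligne cohomology, cycles with modulus}

\begin{abstract}
We extend the formula of Kerr, Lewis and M\"uller-Stach to higher Chow cycles with modulus on smooth quasiprojective varieties, with integer coefficients. The test forms may now have poles along the modulus divisor, and we find the exact order allowed. Under the usual modulus condition the formula computes the cycle class map of Bloch and Binda--Saito. Under a stronger condition it gives, as a principal value, a lift of that map to a finer Deligne cohomology.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $\bar X$ be a smooth quasiprojective complex variety of dimension $m$. Let $D$ and $E$ be disjoint effective divisors, possibly zero, with simple normal crossing supports. We take $E$ reduced, allow $D$ any multiplicities, and put $X=\bar X\setminus E$. The higher Chow groups with modulus \cite{BS} include Bloch's groups ($D=0$) and the additive higher Chow groups. They carry a cycle class map
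\[
c:\ CH^p(X|D,n)\to H^{2p-n}_{\de}(X|D,\Z(p)),
\]
defined through cohomology with supports by Bloch \cite{Bl} for $D=0$ and by Binda and Saito \cite{BS} for $E=0$. The form of their construction that we use is set out in \S5.

For $X$ projective and $D=0$, Kerr, Lewis and M\"uller-Stach \cite{KLM} proved that an explicit current computes $c$ on nullhomologous cycles. Kerr and Lewis \cite{KL} treated open varieties, and certain singular and relative ones, with rational coefficients. Kimura \cite{Ki} gave a description by semialgebraic membranes. Integral regulators given by currents were constructed by Li \cite{Li} and by dos Santos, Hardt and Lima-Filho \cite{DHL}. None of these works allows a modulus. With a modulus, explicit formulas seem to be available only in special cases, such as zero-cycles, the additive dilogarithm \cite{BS}, and the residue regulators of Park \cite{Pa} and \"Unver \cite{Un}. Here we prove the formula for all $X$, $D$, $p$ and $n$.

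Cycles lie in $X\times\s^n$, where $\s=\P^1\setminus\{1\}$. Put $\varrho(z)=\min(1,|z-1|)$, and let $f$ be a local equation of $D$. We consider two conditions on a subvariety, each required to hold on it locally over $X$, up to a constant factor:
\[
(\su)\quad \prod_i\varrho(z_i)\lesssim |f|,\qquad\qquad
(\mx)\quad \min_i\varrho(z_i)\lesssim |f| .
\]
The first is the condition of \cite{BS}. The second implies the first. It follows from the strong sup condition of \cite{KP1}, and for curves it is the condition of \cite{Pa}. We write $*$ for either condition, and set
\[
e(k)=1\ \text{ if }*=\su,\qquad e(k)=k\ \text{ if }*=\mx .
\]

\begin{defn}\label{test}
A \emph{test form} is a sum, over $q>m-p$, of compactly supported $C^\infty$ forms of type $(0,\bullet)$ on $\bar X$ with values in
\[
\Omega^q_{\bar X}(\log(D+E))\bigl(e(q+p-m)D-D_{\red}-E\bigr).
\]
The test forms make up a complex $\T_*$.
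\end{defn}

Let $T_{z_i}=\{z_i\in[-\infty,0]\}$ be the cut of $\log z_i$. For a cycle $Z$, let $T_Z$ be the projection to $X$ of $Z\cap T_{z_1}\cap\dots\cap T_{z_n}$, and put
\begin{equation}\label{RZ}
R_Z(\w)=\sum_{k=1}^n\frac{(-1)^{n-k}}{(2\pi\j)^{n-k+1}}
\int_{Z\cap T_{z_1}\cap\dots\cap T_{z_{k-1}}}
\log z_k\,\frac{dz_{k+1}}{z_{k+1}}\wedge\dots\wedge\frac{dz_n}{z_n}\wedge\w .
\end{equation}
We say that $Z$ is in \emph{good position} in either of two cases:
\begin{itemize}
\item $Z$ meets the cuts and faces properly, as in \cite[5.4]{KLM} (see \S3.1);
\item every face of $Z$ is zero, and the cuts are taken along generic rays near the negative axis.
\end{itemize}
Every class in $CH^p_{\su}(X|D,n)$ has a representative of the second kind.

\begin{thm}\label{A}
Let $Z$ be a cycle in good position satisfying $(\su)$. The integrals \eqref{RZ} converge absolutely for all $\w\in\T_{\su}$, and $(T_Z,R_Z)$ represents $c(Z)$ in integral Deligne cohomology. In particular, if $\bar X$ is projective and $T_Z=\partial\zeta$, the Abel--Jacobi image of $Z$ is the functional
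\begin{equation}\label{formula}
\w\longmapsto\int_\zeta\w-R_Z(\w)
\end{equation}
on closed test forms, modulo periods.
\end{thm}

For $D=E=0$, \eqref{formula} is the formula of \cite[Theorem 1.2]{KLM}, divided by $(-1)^n(2\pi\j)^p$. The first assertion needs no hypothesis of homological triviality, whereas \cite[Theorem 7.1]{KLM} drops that hypothesis only modulo torsion.

Under $(\mx)$ the poles of a test form grow with its holomorphic degree, and we use a principal value. Fix a smooth $\chi:[0,\infty]\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. Replace each $\log z_i$ in \eqref{RZ}, including those under a differential, by $\chi(|z_i-1|/t)\log z_i$, and let $t\to0$.

\begin{thm}\label{B}
On $CH^p_{\mx}(X|D,n)$ the map $c$ lifts canonically to the Deligne cohomology $H^{2p-n}_{\de,\mx}(X|D,\Z(p))$, which for $E=0$ is the hypercohomology of
\[
j_!\Z(p)\to\mathcal O(-pD)\to\Omega^1(\log D)(-(p-1)D)\to\dots\to\Omega^{p-1}(\log D)(-D).
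\]
The lift comes from a morphism defined on the whole cycle complex. If $\bar X$ is projective, $Z$ is in good position and $T_Z=\partial\zeta$, then the principal value of \eqref{formula} exists for every closed $\w\in\T_{\mx}$ and computes the lift.
\end{thm}

Here $j$ is the inclusion of $X\setminus|D|$ in $X$. The pole orders in both theorems are optimal.

\begin{thm}\label{C}
Fix either condition, and integers $\mu,q\geq1$ with $m-p<q\le m$. Let $\bar X=\P^1\times\P^{m-1}$, $D=\mu\{x=0\}$ and $E=\{x=\infty\}$. There are a boundary $Z$ in good position and a closed form $\w$ without periods, with values in
\[
\Omega^q_{\bar X}(\log(D+E))\bigl(e(q+p-m)D-E\bigr),
\]
for which the principal value of \eqref{formula} is nonzero.
\end{thm}

We proceed as follows. After the definitions, \S3 supplies the analysis on semialgebraic chains. In \S4 we cut off the currents near $z_i=1$, which keeps them away from $D$, and show that the modulus condition allows the cutoff to be removed. This gives a map of complexes, the formula for it, and Theorem~\ref{C}. The construction with supports is in \S5, and the two are identified in \S6.

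\section{\textbf{Some definitions}}

\subsection{Higher Chow groups with modulus}
In $(\P^1)^n$ put $\I=\bigcup\{z_i=1\}$ and $F=\bigcup\{z_i=0,\infty\}$. Divisors keep their names when pulled back to a product.

Take the free abelian group on the subvarieties of $X\times\s^n$ of codimension $p$ that meet all faces properly and satisfy $(*)$. For $n=0$ the left side of $(*)$ is read as $1$. These subvarieties miss $D$. Both conditions pass to faces, since $\varrho(0)=\varrho(\infty)=1$, and to degeneracies. Dividing by degenerate cycles gives a complex $Z^p_*(X|D,\bullet)$ with differential
\[
\DB=\sum_i(-1)^{i-1}(\partial_i^0-\partial_i^\infty)
\]
and homology $CH^p_*(X|D,n)$.

A rational function on a normal variety is regular if and only if it is locally bounded. So $(\su)$ says that $D\le\I$ on the normalization of the closure in $X\times(\P^1)^n$, as in \cite{BS}. By \cite[Theorem 3.2]{KP2}, every class in $CH^p_{\su}(X|D,n)$ is represented by a cycle all of whose faces are zero.

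\begin{rem}
Neither complex changes under a proper modification of $X$ that is an isomorphism off $D$. After a log resolution, our results therefore apply to any effective Cartier divisor with smooth complement in a quasiprojective variety.
\end{rem}

\subsection{Deligne cohomology}
Let $j':X\to\bar X$ be the inclusion, and let $\mathcal L_*$ be the complex with terms
\[
\mathcal L^q_*=\Omega^q_{\bar X}(\log(D+E))(-e(p-q)D),\qquad 0\le q<p .
\]
We define $H^i_{\de,*}(X|D,\Z(p))$ as the analytic hypercohomology of
\[
\Cone\{Rj'_*j_!\Z(p)\to\mathcal L_*\}[-1].
\]
For $*=\su$ and $E=0$ this is the group of \cite{BS}. For $D=0$ and $\bar X$ projective it is the Deligne--Beilinson cohomology of $X$. The inclusion $\mathcal L_{\mx}\subset\mathcal L_{\su}$ gives a map $H_{\de,\mx}\to H_{\de,\su}$.

\subsection{Deligne homology}
We compute with chains and currents, as in \cite{Ja}, and divide throughout by $(2\pi\j)^p$.

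A \emph{chain} is a semialgebraic Borel--Moore chain with integer coefficients. For a closed algebraic subset $G$ of a smooth variety $M$, let $C_\bullet(M|G)$ be the complex of chains whose support, which is closed in $M$, misses $G$. By triangulation its $k$th homology is $H^{2\dim M-k}(M,G;\Z)$.

Let $\T'_k$ be the continuous dual of the test forms of degree $k$, with $(\partial r)(\w)=r(d\w)$. The bundle in Definition~\ref{test} is the Serre dual of $\mathcal L_*^{m-q}$. Thus $\T'$ is the complex of global sections of the Dolbeault resolution of $\mathcal L_*$ by currents. Test forms are smooth off $D$ and pull back to zero on $E$, so integration is a chain map $C_\bullet(X|D)\to\T'$. We omit it from the notation. Then $H^i_{\de,*}(X|D,\Z(p))=H_{2m-i}(\mathcal C)$, where
\[
\mathcal C_k=C_k(X|D)\oplus\T'_{k+1},\qquad \partial(\sigma,r)=(\partial\sigma,\ \sigma-\partial r).
\]
If $\bar X$ is projective, Serre duality identifies the kernel of $H_k(\mathcal C)\to H_k(C_\bullet(X|D))$ with the intermediate Jacobian
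\[
H^{k+1}(\T_*)^\vee\big/H_{k+1}(C_\bullet(X|D)).
\]
We let $(\partial\zeta,r)$ correspond to the functional $\int_\zeta-\,r$.

\section{\textbf{Integration on semialgebraic chains}}

The lemmas of this section are variants of the convergence theorem and the Cauchy formula of Hanamura, Kimura and Terasoma \cite{HKT,Ki}. We need vanishing factors and branch cuts as well, so we give proofs.

\subsection{Notation for currents}
Put
\[
\lambda_i=\frac{\log z_i}{2\pi\j},\qquad \theta_i=\frac{dz_i}{2\pi\j z_i},\qquad \Delta_i=[z_i=0]-[z_i=\infty],
\]
and $\theta_J=\bigwedge_{i\in J}\theta_i$. Let $\delta_i$ be the current of integration on $T_{z_i}$, oriented so that
\begin{equation}\label{basic}
d\lambda_i=\theta_i-\delta_i,\qquad d\theta_i=d\delta_i=\Delta_i .
\end{equation}
We often omit wedge signs.

Let $M$ be an oriented real algebraic manifold. An $l$-chain $\gamma$ in $M\times\s^n$ \emph{meets $W\subset\s^n$ properly} if
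\[
\dim(|\gamma|\cap W)\le l-\operatorname{codim}W,\qquad
\dim(|\partial\gamma|\cap W)\le l-1-\operatorname{codim}W ,
\]
with real dimensions. It is \emph{admissible} if it meets all faces properly. It is \emph{$\R$-admissible} if it also meets properly the intersection of each face, including $\s^n$, with each $T_{z_1}\cap\dots\cap T_{z_k}$.

We use two standard results.
\begin{itemize}
\item The slices of a chain by a real analytic map exist, and vary continuously, over the values whose fibres meet the chain properly. The resulting intersection products are associative and graded commutative, and obey the usual boundary formula \cite[\S\S4--5]{Ha}.
\item A locally flat current of dimension $l$ vanishes if its support has zero $l$-dimensional Hausdorff measure \cite[4.1.20]{Fe}.
\end{itemize}
Write $\gamma\cdot\alpha$ for the current $\w\mapsto\int_\gamma\alpha\wedge\w$, where a factor $\delta_i$ or $\Delta_i$ of $\alpha$ means intersection. This fixes the orientations in \eqref{RZ}.

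\subsection{Convergence}

\begin{lem}\label{conv}
Let $A$ be a compact semialgebraic set of dimension at most $l$ in a real algebraic manifold. Let $u_1,\dots,u_b,v,w_1,\dots,w_r$ be complex-valued real analytic functions near $A$, and put $u=\prod u_i$, $w=\prod w_i$. Suppose that
\[
\dim\{x\in A:\ u(x)\ne0,\ w_i(x)=0\text{ for }i\in J\}<l-|J|
\]
for every nonempty $J\subset\{1,\dots,r\}$. Let $\phi$ be a product of $l-r$ one-forms, each of which is analytic or one of $d\log u_i$, $d\log\bar u_i$. Then for $a>0$ the form
\[
|u|^a\bigl(1+\bigl|\log|v|\bigr|\bigr)\,d\log w_1\cdots d\log w_r\,\phi
\]
is absolutely integrable on $A\cap\{uvw\neq0\}$.
\end{lem}

\begin{proof}
By uniformization \cite[Theorem 0.1]{BM}, $A$ is the image of a compact analytic manifold of the same dimension, which we may suppose to be $l$. Discard the components on which $uvw$ vanishes identically, and transform $|uvw|^2$ to normal crossings \cite[Corollary 4.9]{BM}. Locally each of our functions is now a monomial in coordinates $x_1,\dots,x_l$ times a unit. Hence
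\[
d\log w_1\cdots d\log w_r\,\phi=G(x)\,\frac{dx_1\cdots dx_l}{x_1\cdots x_l}
\]
with $G$ analytic. It is enough to show that each $x_k$ divides $u$ or $G$.

Suppose $x_k$ does not divide $u$, and let $J=\{i: x_k\text{ divides }w_i\}$. Let $\phi'$ be the product of the $l-|J|$ factors other than $d\log w_i$, $i\in J$. Near a general point of $\{x_k=0\}$ it is pulled back from an analytic form on the ambient manifold. There the image of $\{x_k=0\}$ has dimension less than $l-|J|$; for $J=\emptyset$ this is automatic. So $\phi'$ restricts to zero on $\{x_k=0\}$. It is therefore $x_k$ times a logarithmic form, and $x_k$ divides $G$.
\end{proof}

Call a form \emph{small along $u$} if it is a combination of products of the one-forms in the lemma, with coefficients $O(|u|^a(1+|\log|v||))$ for some $a>0$. Below, $v$ and the $w_i$ are among the $z_i^{\pm1}$, and the hypothesis of the lemma follows from admissibility.

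\begin{rem}\label{cross}
Suppose a Stokes formula is known for forms vanishing near $\{u=0\}$. Then it holds for a form which, together with its differential, is small along $u$ on the chains involved. Indeed, multiply the form by $\chi(|u|/\e)$. The differential of this function is a uniformly bounded multiple of $d\log|u|$ and tends to zero pointwise, so dominated convergence applies.
\end{rem}

\subsection{Residues}

\begin{lem}\label{res}
With $d\alpha$ computed from \eqref{basic} by the Leibniz rule, the identity of currents
\[
\partial(\gamma\cdot\alpha)=(-1)^{\deg\alpha}(\partial\gamma\cdot\alpha-\gamma\cdot d\alpha)
\]
holds on $M\times\s^n$ in the following cases:
\begin{enumerate}
\item[(i)] $\gamma$ is admissible and $\alpha=\theta_J$;
\item[(ii)] $\gamma$ is $\R$-admissible, $J\subset\{k+1,\dots,n\}$, and $\alpha=\delta_1\cdots\delta_{k-1}\theta_J$ or $\alpha=\delta_1\cdots\delta_{k-1}\lambda_k\theta_J$.
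\end{enumerate}
It persists when $\alpha$ is multiplied by a smooth form.
\end{lem}

\begin{proof}
The last assertion is formal. In (ii), the boundary formula for intersections lets us replace $\gamma$ by $\gamma\cdot\delta_1\cdots\delta_{k-1}$ and absorb $z_1,\dots,z_{k-1}$ into $M$. So we need only treat $\theta_J$, and $\lambda_1\theta_J$ with $1\notin J$.

Let $l=\dim\gamma$. By Lemma~\ref{conv} with $u=1$, the currents $\gamma\cdot\alpha$, $\partial\gamma\cdot\alpha$ and $\gamma\cdot d\alpha$ have locally finite mass. Cutting off the singularities of the integrands exhibits them locally as limits in mass of normal currents. Hence the difference $Q$ of the two sides is locally flat, of dimension $l-|J|-1$.

For $\alpha=\theta_i$, apply Stokes' theorem to $\chi(|z_i|^{\pm1}/\e)\theta_i$. Its differential is pulled back from an approximate identity in the variable $z_i^{\pm1}$, up to sign, so continuity of slices gives $Q=0$. For $\alpha=\lambda_1$, smoothing the jump across the cut shows in the same way that $Q=0$ off $\{z_1=0,\infty\}$. That set meets $|\gamma|$ in dimension at most $l-2$, so $Q=0$.

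Now use induction on $|J|$. Near a point where one of the factors of $\alpha$ is smooth, $Q$ vanishes by an earlier case. For $\alpha=\theta_J$ with $|J|\geq2$, the support of $Q$ thus lies in a set of dimension at most $l-2|J|$. For $\alpha=\lambda_1\theta_J$ with $|J|\geq1$ it also lies in $T_{z_1}$, and the bound is $l-2|J|-1$. Both bounds are less than $l-|J|-1$, so $Q=0$.
\end{proof}

\section{\textbf{The map of complexes (first construction of $AJ$)}}

\subsection{Currents on the cube}
Regard $t\in(0,\frac14]$ as a variable, so that $d$ involves $dt$. Put $\chi_i=\chi(|z_i-1|/t)$ and
\[
\nu_i=(1-\chi_i)\lambda_i,\qquad \ell_i=\lambda_i-\nu_i,\qquad
\eta_i=\theta_i-d\nu_i=\chi_i\theta_i+\lambda_i\,d\chi_i .
\]
The function $\nu_i$ is smooth, and $\ell_i$, $\eta_i$ vanish for $|z_i-1|\le t$. We have $d\ell_i=\eta_i-\delta_i$ and $d\eta_i=\Delta_i$. Set
\begin{gather*}
\Theta=\eta_1\cdots\eta_n,\qquad
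R=\sum_k(-1)^{n-k}\delta_1\cdots\delta_{k-1}\,\ell_k\,\eta_{k+1}\cdots\eta_n,\\
B=\sum_k(-1)^{k-1}\eta_1\cdots\eta_{k-1}\,\nu_k\,\theta_{k+1}\cdots\theta_n .
\end{gather*}
A superscript $(i)$ denotes the same expression in the variables other than $z_i$. The Leibniz rule and a telescoping sum give
\begin{equation}\label{cube}
\begin{aligned}
d\Theta&=\textstyle\sum_i(-1)^{i-1}\Delta_i\Theta^{(i)},\\
dR&=(-1)^{n-1}(\Theta-\delta_1\cdots\delta_n)+\textstyle\sum_i(-1)^{i-1}\Delta_iR^{(i)},\\
dB&=\theta_1\cdots\theta_n-\Theta\qquad\text{off }F.
\end{aligned}
\end{equation}
A subscript $t$ means that $t$ is held fixed.

\subsection{Currents on $X$}
Let $\gamma$ be an admissible chain in $\R\times X\times\s^n$, lying over some $[\e,\frac14]$ with $\e>0$ and missing $D$. Put
\[
\dd\gamma=(-1)^n(\partial\gamma-\DB\gamma),\qquad I(\gamma)(\w)=\int_\gamma\Theta\wedge\w .
\]
Then $\dd^2=0$, since $\partial$ commutes with $\DB$. If $\gamma$ is $\R$-admissible, put also $R(\gamma)(\w)=\int_\gamma R\wedge\w$, and let $T(\gamma)$ be the projection of $\gamma\cdot\delta_1\cdots\delta_n$ to $X$.

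\begin{lem}\label{rel}
The maps $I$, $R$, $T$ are well defined and vanish on degenerate chains. They satisfy
\[
\partial I=I\dd,\qquad \partial T=T\dd,\qquad \partial R+R\dd=T-I .
\]
Here $\w$ may have any type and any poles along $D$; along $E$ it is as in Definition~\ref{test}.
\end{lem}

\begin{proof}
The integrands are supported where all $|z_i-1|\geq\e$. The closure of this part of $|\gamma|$ is proper over $\bar X$ and misses $D$, so the poles of $\w$ play no role. Near $E$ the integrands are small along an equation of $E$. The relations now follow from \eqref{cube}, Lemma~\ref{res} and Remark~\ref{cross}. If $\gamma$ is degenerate in $z_i$, the degree of each integrand in $dz_i,d\bar z_i$ is less than the dimension of the fibre, $\s$ or $[-\infty,0]$, over which $z_i$ ranges. So the integrals vanish. For $T$, the projection lowers the dimension.
\end{proof}

For a chain $\gamma$ in $X\times\s^n$, write $I_t\gamma=I(\{t\}\times\gamma)$ and $R_t\gamma=R(\{t\}\times\gamma)$. Put $h\gamma=(-1)^n[\e,t]\times\gamma$. Then
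\begin{equation}\label{prism}
\dd h\gamma+h\dd\gamma=\{t\}\times\gamma-\{\e\}\times\gamma .
\end{equation}

\subsection{Removing the cutoff}
The modulus conditions enter through the following estimate.

\begin{prop}\label{est}
Let $Z\in Z^p_*(X|D,n)$ and $\w\in\T_*$. Let $\alpha=\Theta$. If $*=\su$, we also allow $\alpha=B$, and $\alpha=R$ when $Z$ is $\R$-admissible.
\begin{enumerate}
\item[(i)] As $t\to0$, $\int_Z\alpha_t\wedge\w$ tends to $0$ for $\alpha=\Theta,B$. For $\alpha=R$ it tends to $R_Z(\w)$, which converges absolutely.
\item[(ii)] The integral of $\alpha\wedge\w$ over $(0,\frac14]\times Z$ converges absolutely.
\end{enumerate}
The resulting functionals are continuous in $\w$.
\end{prop}

\begin{proof}
We may take $\w$ of pure holomorphic degree $q$. Put $e=e(q+p-m)$. Work near a point $o$ of $[0,\frac14]\times\bar X\times(\P^1)^n$. Let $f,f_0,s,g$ be local equations of $D,D_{\red},E,\I$, and put $u=gf_0s$. Note that $|g|$ is comparable to $\prod\varrho(z_i)$.

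Suppose $z_i(o)=1$. Then $\delta_i$ vanishes near $o$, and $\ell_i,\nu_i$ are $O(|z_i-1|)$. The forms $\theta_i,\eta_i$ are combinations of $d\log(z_i-1)$, its conjugate and $d\log t$, with coefficients $O(|z_i-1|)$ uniformly in $t$. This is because
\[
d\chi_i=y\chi'(y)\,(d\log|z_i-1|-d\log t),\qquad y=|z_i-1|/t .
\]
Also, $\w$ is $f_0s/f^e$ times a logarithmic form with bounded coefficients. Hence $\alpha\wedge\w$ is a logarithmic form with coefficients
\begin{equation}\label{coef}
O\bigl(|gf_0s|/|f|^e\bigr),
\end{equation}
apart from a factor $1+|\log|z_k||$ in the $k$th term of $R$. We claim that
\begin{equation}\label{key}
|g|\lesssim|f|^e\quad\text{on the support of each term that is nonzero on }Z.
\end{equation}

For $*=\su$ this is the modulus condition. For $*=\mx$, expand $\Theta$ as a sum over $S\subset\{1,\dots,n\}$ of the terms
\[
\pm\prod_{i\notin S}\chi_i\theta_i\ \prod_{i\in S}\lambda_i\,d\chi_i .
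\]
The product of such a term with $\w$ has holomorphic degree at least $n-|S|+q$. Since $\dim_\C Z=m+n-p$, it vanishes on $Z$ unless $|S|\geq q+p-m=e$. On its support, $|z_i-1|\geq t$ for all $i$, and $|z_i-1|\le2t$ for $i\in S$. The first inequality and $(\mx)$ give $t\lesssim|f|$. The second gives $|g|\lesssim t^{|S|}\lesssim|f|^e$. This proves \eqref{key}.

Let $\mu\geq1$ bound the multiplicities of $D$, and put $a=1/(p\mu+1)$. Since $e\le p$, \eqref{key} gives
\[
|gf_0s|/|f|^e\ \lesssim\ |g|^a\,|f|^{-ea}\,|f_0s|\ \lesssim\ |u|^a .
\]
So $\alpha_t\wedge\w$ is small along $u$, uniformly in $t$, and Lemma~\ref{conv} provides an integrable majorant. Pointwise, $B_t\to0$ and $R_t$ tends to the integrand of \eqref{RZ}. Moreover $\Theta_t\wedge\w\to\theta_1\cdots\theta_n\wedge\w$, which vanishes on $Z$ because $n+q>\dim_\C Z$. This proves (i).

In (ii), only terms containing $dt$ contribute. On their supports some $|z_i-1|\le2t$, so $|u|\lesssim t$ and $|u|^a\lesssim|tu|^{a/2}$. These terms are small along $tu$, and Lemma~\ref{conv} applies again. Finally, all our bounds involve only the supremum of the coefficients of $\w$.
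\end{proof}

Put $K_tZ=\lim_{\e\to0}I(hZ)\in\T'$. By \eqref{prism}, Lemma~\ref{rel} and the proposition,
\begin{equation}\label{K}
\partial K_tZ+K_t\dd Z=I_tZ,\qquad \lim_{t\to0}K_tZ=0 .
\end{equation}

\subsection{The map of complexes}
Let $\mathcal A_k$ be the direct sum, over $n\geq0$, of the admissible chains in $C_{k+n}(X\times\s^n|D)$ modulo degenerate ones, with differential $\dd$. Define $\mathcal A^{\R}$ likewise with $\R$-admissible chains. Complexes of this kind appear in \cite{BK,HKT,Ki}. No modulus inequality is imposed on these chains.

\begin{lem}\label{move}
The maps $C_\bullet(X|D)\to\mathcal A^{\R}\to\mathcal A$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
We treat both kinds of admissibility together. Let $\gamma\in C_l(X\times\s^n|D)$ have admissible boundary. Identify $\s^n$ with $\C^n$ by $y_i=1/(1-z_i)$. Choose a continuous semialgebraic function $\psi:X\times\C^n\to[0,1]$ with zero set $|\partial\gamma|$, and put
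\[
\phi_v(x,y)=(x,\ y+\psi(x,y)v),\qquad v\in\C^n .
\]
This map is properly homotopic to the identity, over $X$ and relative to $|\partial\gamma|$. So $\phi_{v*}\gamma-\gamma$ is a boundary in $C_\bullet(X\times\s^n|D)$.

Let $W\subset\s^n$ be semialgebraic. The set of pairs $(o,v)$ with $o\in|\gamma|\setminus|\partial\gamma|$ and $\phi_v(o)\in X\times W$ is in semialgebraic bijection with $(|\gamma|\setminus|\partial\gamma|)\times W$. Its fibre over a general $v$ thus has dimension at most $l-\operatorname{codim}W$. Hence $\phi_{v*}\gamma$ is admissible for general $v$.

It follows that, for fixed $n$, the admissible chains compute $H^\bullet(X\times\s^n,D)=H^\bullet(X,D)$, with the isomorphism given by pullback. The degenerate chains form a direct summand, as in any cubical group, and for $n\geq1$ they carry all the homology. So the quotient is acyclic for $n\geq1$. Filtering by $n$ finishes the proof.
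\end{proof}

Let $\mathcal C^t_k=\mathcal A_k\oplus\T'_{k+1}$, with differential $(\gamma,r)\mapsto(\dd\gamma,\,I_t\gamma-\partial r)$. By the lemma, $\mathcal C\subset\mathcal C^t$ is a quasi-isomorphism. On algebraic cycles $\dd=\pm\DB$. So \eqref{K} says that
\[
\bigl(Z^p_*(X|D,\bullet),\dd\bigr)\longrightarrow\mathcal C^t_{2m-2p+\bullet},\qquad Z\longmapsto(Z,K_tZ),
\]
is a morphism of complexes. It induces
\[
AJ_*:\ CH^p_*(X|D,n)\to H^{2p-n}_{\de,*}(X|D,\Z(p)).
\]
Explicitly, for a cycle $Z$ choose $\sigma\in C_\bullet(X|D)$ and $\Gamma\in\mathcal A$ with $\dd\Gamma=Z-\sigma$. Then
\begin{equation}\label{AJ}
AJ_*(Z)=[(\sigma,\ K_tZ-I_t\Gamma)] .
\end{equation}

\begin{lem}\label{indep}
The map $AJ_*$ does not depend on $t$ or $\chi$, and $AJ_{\mx}$ lifts $AJ_{\su}$.
\end{lem}

\begin{proof}
Apply $I$ to \eqref{prism} for $\Gamma$. Since $I(h\sigma)=0$, we get
\[
\partial I(h\Gamma)+K_tZ-K_\e Z=I_t\Gamma-I_\e\Gamma ,
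\]
which gives independence of $t$.

Join two choices of $\chi$ linearly, using a further parameter in $[0,1]$ with prism operator $h'$. Lemma~\ref{rel} and Proposition~\ref{est} hold with this parameter: the new part of $d\chi_i$ is bounded and is supported in $t\le|z_i-1|\le2t$. The second entry of \eqref{AJ} is the limit of $I(\gamma_\e)$, where $\gamma_\e=hZ-\{t\}\times\Gamma$ and $\dd\gamma_\e=\{t\}\times\sigma-\{\e\}\times Z$. The two values of $I(\gamma_\e)$ differ by
\[
\partial I(h'\gamma_\e)-I\bigl(h'(\{\e\}\times Z)\bigr).
\]
As $\e\to0$, $I(h'\gamma_\e)$ converges in $\T'$ and the last term tends to zero. This gives independence of $\chi$.

The last assertion follows by restricting \eqref{AJ} from $\T_{\mx}$ to $\T_{\su}$.
\end{proof}

\begin{rem}
Let $\bar X$ be projective and $Z$ nullhomologous, so that we can take $\sigma=0$. Then the Abel--Jacobi functional is the membrane integral $\lim_{t\to0}\int_\Gamma\Theta_t\wedge\w$, with no condition on the position of $Z$. This is of use for $(\mx)$, where we do not claim that every class has a representative in good position.
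\end{rem}

\subsection{Cycles with zero faces}
Let $\tau=\{|z_1|=\dots=|z_n|=1\}\cap\s^n$, oriented so that $\int_\tau\Theta_t=1$. It generates $H^\bullet(\s^n,F;\Z)$. The next lemma gives a semialgebraic version of the membrane in \cite[5.8]{KLM}.

\begin{lem}\label{membrane}
Let $Z$ be a cycle all of whose faces are zero.
\begin{enumerate}
\item[(i)] The group $H^i_{|Z|}(X\times\s^n,D\cup F;\Z)$ vanishes for $i<2p$. For $i=2p$ it is the group of codimension $p$ cycles on $|Z|$ with zero faces. The same holds over $\C$.
\item[(ii)] There are a cycle $\sigma\in C_\bullet(X|D)$ and an admissible chain $\Gamma$ with zero faces such that
\[
\partial\Gamma=Z-\tau\times\sigma,\qquad |\Gamma|\cap D=\emptyset,\qquad |\Gamma|\cap F\subset|Z| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $|Z|$ misses $D$, we may omit $D$ in (i). On each face, cohomology with supports in $|Z|$ vanishes below degree $2p$ and consists of cycles in degree $2p$. The spectral sequence of the faces gives (i).

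By (i), $Z$ has a class with supports. Represent it by a cycle $Z'\in C_\bullet(X\times\s^n|D\cup F)$ and a chain $\Gamma$ on the complement of $|Z|$, missing $D\cup F$ there, with $\partial\Gamma=-Z'$ there. By the K\"unneth formula we can take $Z'=\tau\times\sigma$. Being semialgebraic, $\Gamma$ is also a chain on $X\times\s^n$, and its support is as stated.

The cycle $\partial\Gamma+Z'$ lies in $|Z|$ and represents the class of $Z$ off $F$, so it equals $Z$. Finally, $|\Gamma|$ meets $F$ only inside $|Z|$. So $\Gamma$ is admissible, and its faces vanish because their supports have too small a dimension.
\end{proof}

\subsection{Passage to the explicit formula}

\begin{prop}\label{explicit}
Let $Z\in Z^p_*(X|D,n)$ be a cycle in good position. Then
\[
AJ_*(Z)=[(T_Z,\ R_tZ+K_tZ)] .
\]
On closed test forms, $R_tZ+K_tZ=\lim_{\e\to0}R_\e Z$. If $*=\su$, then $AJ_{\su}(Z)=[(T_Z,R_Z)]$.
\end{prop}

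\begin{proof}
By Lemma~\ref{rel},
\begin{equation}\label{retract}
(\gamma,r)\longmapsto(T(\gamma),\ r+R_t\gamma)
\end{equation}
is a chain map from $\mathcal A^{\R}_\bullet\oplus\T'_{\bullet+1}$ to $\mathcal C$. It is the identity on $\mathcal C$, so by Lemma~\ref{move} it preserves homology classes. This proves the first assertion when $Z$ is $\R$-admissible.

Suppose instead that $Z$ has zero faces, and take $\Gamma,\sigma$ from Lemma~\ref{membrane}. We have $T(\tau\times\sigma)=\sigma$. Also $R_t(\tau\times\sigma)=0$, since the $k$th term has degree $n-k$ on a torus of dimension $n-k+1$. Subtract the boundary of $((-1)^n\Gamma,0)$ from $(Z,K_tZ)$ and apply \eqref{retract}. This gives
\begin{equation}\label{AJ2}
AJ_*(Z)=[(\sigma,\ K_tZ-(-1)^nI_t\Gamma)] .
\end{equation}
Now rotate the cuts, as in \cite[5.8]{KLM} and \cite{Li}. For generic rays, $Z$ and $\Gamma$ are $\R$-admissible: on each open face, take a general fibre of the arguments of the relevant coordinates. Lemma~\ref{res} and Proposition~\ref{est} hold for the rotated cuts. So does Lemma~\ref{rel} for chains with zero faces, because the terms containing $\Delta_i$ drop out. Applied to $(-1)^n\Gamma$, it shows that $(T_Z,R_tZ+K_tZ)$ is homologous to the pair in \eqref{AJ2}.

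In either case, apply Lemma~\ref{rel} to $hZ$. As $T(hZ)=0$,
\[
R_tZ+I(hZ)=R_\e Z-\partial R(hZ).
\]
Let $\e\to0$. On closed forms the last term vanishes, which gives the second assertion. For $*=\su$, Proposition~\ref{est} shows that $R_\e Z\to R_Z$ and that $R(hZ)$ converges in $\T'$. This gives the third.
\end{proof}

\subsection{The order of the poles}
Let $Z$ be in good position, with $T_Z=\partial\zeta$. For a form $\phi$ with arbitrary poles along $D$, Lemma~\ref{rel} gives
\begin{equation}\label{exact}
\int_\zeta d\phi-R_tZ(d\phi)=\int_Z\Theta_t\wedge\phi .
\end{equation}

\begin{example}
Let $X=\A^1\subset\P^1$, $D=\mu[0]$, $p=n=2$, and let $Z$ satisfy $(\mx)$. Take $\phi=x^{-r}$ with $0<r<2\mu$. As $t\to0$, only the points over $x=0$ on the normalized closure of $Z$ contribute to \eqref{exact}.

Where both $z_i\equiv1\bmod x^\mu$, the integrand is small and the contribution is zero. Where only $z_1\equiv1\bmod x^\mu$, we have $\Theta_t=\lambda_1\,d\chi_1\wedge\theta_2$, and the contribution is
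\[
\frac1{2\pi\j}\operatorname{res}\Bigl(x^{-r}\log z_1\,\frac{dz_2}{z_2}\Bigr).
\]
Exchanging $z_1$ and $z_2$ changes the sign. For $\mu\geq2$ and $r=\mu+1$, the total is $-1/(2\pi\j)$ times Park's regulator \cite{Pa}. For the other values of $r$, compare \cite{Un}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{C}]
First let $m=q=1$, and put $N=p-1$ and $r=e(p)\mu$. We use the polylogarithm cycles of \cite{BK}. Let $W\subset\A^1\times\s^{2N+1}$ consist of the points
\[
(x;\ 1-u_0,\ 1-u_1,\,s_1,\ \dots,\ 1-u_N,\,s_N)
\]
with $u_i\in\C^*$, $u_0\cdots u_N=x^r$ and $s_i=u_i\cdots u_N$. It is closed: at a limit point no $u_i$ is $0$ and the product is finite, so no $u_i$ is $\infty$. It is \'etale over the torus with coordinates $u_i$, and meets the faces only along the divisors $u_i=1$, hence properly. It satisfies $(*)$, because
\[
\prod|u_i|=|x|^r,\qquad \min|u_i|\le|x|^{r/p}.
\]

Let $V$ be its face $u_0=1$. The other facets of $W$, and all facets of $V$, are empty or have two equal coordinates. So they are killed by $\Alt$, the signed sum over all permutations of the cube coordinates. Therefore
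\[
Z:=\DB\Alt W=(2N+1)\Alt V
\]
is a boundary with zero faces. The chain $T_Z$ bounds, as $H^\bullet(\A^1,0)=0$.

Take $\w=d(x^{-r})$, which has no periods. Write $\lambda(z),\theta(z),\nu(z),\eta(z)$ for the forms of \S\S3.1 and 4.1 in one variable, with $t$ fixed. Since $\Theta_t$ is alternating, \eqref{exact} equals
\begin{equation}\label{int}
(2N+1)!\;r\int_{(\C^*)^N}\ \bigwedge_{i=1}^N u_i^{-1}\,\eta(1-u_i)\wedge\eta(u_is_{i+1}),\qquad s_{N+1}=1 .
\end{equation}
The $i$th factor involves only $u_i,\dots,u_N$. So only its $du_i\,d\bar u_i$ component contributes.

For fixed $v\in\C^*$ we have
\[
u^{-1}\eta(1-u)\wedge\eta(uv)=\frac{\lambda(1-u)}u\,d\chi(|u|/t)\wedge\theta(u)\ -\ u^{-1}\eta(1-u)\wedge d\nu(uv).
\]
The first term has bounded $L^1$ norm, and integral $-1/(2\pi\j)$ by the mean value property. For the second, use $|\eta(z)|\lesssim|dz/z|$ and $|d\nu(z)|\lesssim|dz|$, and substitute $z=uv$. Its $L^1$ norm is at most a constant times
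\[
\int_{|z-1|\le2t}\frac{|v|}{|v-z|}\,|dz\,d\bar z|\ \le\ \int_{|z-1|\le2t}\Bigl(1+\frac{2}{|v-z|}\Bigr)|dz\,d\bar z|\ \lesssim\ t,
\]
uniformly in $v$. Integrating over $u_1,\dots,u_N$ in turn, we find that \eqref{int} tends to $(2N+1)!\,r\,(-2\pi\j)^{-N}\neq0$.

In general, carry out this construction in codimension $q+p-m$. Replace $Z$ by $Z\times L$, where $L\subset\P^{m-1}$ is linear of dimension $q-1$. Replace $x^{-r}$ by $x^{-r}\varpi^{q-1}$, where $\varpi$ is a K\"ahler form. This multiplies \eqref{exact} by $\int_L\varpi^{q-1}\ne0$.
\end{proof}

\begin{rem}
Take $m=1$, $p\geq2$ and $r=(p-1)\mu$ in this proof. Then $W$ satisfies $(\su)$, $Z$ satisfies $(\mx)$, and $\w\in\T_{\mx}$. So $AJ_{\mx}(Z)\neq0$, although $Z$ vanishes in $CH^p_{\su}$. The lift in Theorem~\ref{B} is therefore strictly finer than $c$.
\end{rem}

\section{\textbf{The class with supports (second construction of $AJ$)}}

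Let $Z$ satisfy $(\su)$ and have zero faces. Let $\bar Z$ be the closure of $|Z|$ in $Y=\bar X\times(\P^1)^n$, and put $U=Y\setminus(D\cup E\cup F\cup\I)$. Extend the constant sheaf $\Z(p)$ by zero from $U$ to $X\times\s^n$, and let $\mathcal B$ be its derived direct image on $Y$. Then $\mathcal B\otimes\C$ is resolved by
\[
\mathcal K^\bullet=\Omega^\bullet_Y(\log(D+E+F+\I))(-D-F).
\]
The Deligne complex of $X\times\s^n$ with modulus $D$, relative to the faces, is
\[
\mathcal Z=\Cone\{\mathcal B\oplus\mathcal K^{\geq p}\to\mathcal B\otimes\C\}[-1].
\]

\begin{lem}\label{pure}
At most one class in $H^{2p}_{\bar Z}(Y,\mathcal Z)$ restricts on $U$ to the fundamental class of $Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{membrane}(i), $H^{2p-1}_{\bar Z}(\mathcal B\otimes\C)=0$. So the group injects into $H^{2p}_{\bar Z}(\mathcal B)\oplus H^{2p}_{\bar Z}(\mathcal K^{\geq p})$. Restriction to $U$ is injective on the first summand, by the same lemma.

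On a complex manifold, the cohomology of a locally free sheaf with supports in an analytic set of codimension at least $p+1$ vanishes in degrees $\le p$ \cite{Sc}. Hence $H^{2p}_{\bar Z\setminus U}(\mathcal K^{\geq p})=0$, and restriction is injective on the second summand too.
\end{proof}

Each factor $\P^1$ contributes the complex $\mathcal O(-2)\to\mathcal O(-1)$ to $\mathcal K^\bullet$. The only cohomology of its terms is $H^1(\mathcal O(-2))$, which is dual to $dz/z$ and is generated by the unit circle. So product with $\tau$ is a quasi-isomorphism on each of the three terms of the cone, and gives
\begin{equation}\label{kun}
H^{2p-n}_{\de,\su}(X|D,\Z(p))\simeq H^{2p}(Y,\mathcal Z).
\end{equation}

\begin{defn}
The cycle class $c(Z)$ is obtained from the class in Lemma~\ref{pure} by forgetting supports and applying \eqref{kun}.
\end{defn}

This is the procedure of \cite{Bl} and \cite[\S8]{BS}, written out for a cycle with zero faces, with the sign fixed by $\tau$. Those authors also start from a class with supports extending the fundamental class, and Lemma~\ref{pure} leaves no choice for it. The next section proves, in our generality, that this class exists and that $c(Z)$ depends only on the class of $Z$.

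\section{\textbf{Comparing the constructions}}

\begin{thm}\label{compare}
If $Z$ satisfies $(\su)$ and has zero faces, then $c(Z)=AJ_{\su}(Z)$.
\end{thm}

\begin{proof}
We first resolve $\mathcal Z$ as in \S2.3. The test forms on $Y$ are the compactly supported $(0,\bullet)$-forms with values in
\[
\Omega^q_Y(\log(D+E+F+\I))(D-D_{\red}-E-\I),\qquad q\geq0 .
\]
The cohomology of $\mathcal Z$ is computed by triples $(\gamma,b,r)$, with
\[
\partial(\gamma,b,r)=(\partial\gamma,\ \partial b,\ \gamma-b-\partial r).
\]
Here $\gamma\in C_\bullet(X\times\s^n|D\cup F)$. The current $b$ acts on test forms on $Y$ and kills those with $q>m+n-p$. The current $r$ acts on test forms supported in $\bar X\times\s^n$. For $n=0$, the map $(\sigma,b,r)\mapsto(\sigma,r|_{\T_{\su}})$ is onto $\mathcal C$ with acyclic kernel.

Next we write down the class with supports. Take $\Gamma$ and $\sigma$ from Lemma~\ref{membrane}. A test form on $Y$ has coefficients as in \eqref{coef} with $e=1$, so it is small on $Z$. Hence integration over $Z$ is a current of the kind $b$. It is closed by Lemma~\ref{res} and Remark~\ref{cross}, because $Z$ has zero faces. In the same way, integration over $\Gamma$ is a current of the kind $r$, with boundary $Z-\tau\times\sigma$. Thus
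\[
\xi=(\tau\times\sigma,\ Z,\ -\Gamma)
\]
is a cycle.

On $Y\setminus\bar Z$ the chain $\Gamma$ misses $D\cup F$, and there $\xi=\partial(-\Gamma,0,0)$. This lifts $\xi$ to a class with supports in $\bar Z$. On $U$ we may add $\partial(\Gamma,0,0)$, which turns it into the fundamental class $(Z,Z,0)$. So we have the class of Lemma~\ref{pure}, and $c(Z)$ corresponds to $\xi$ under \eqref{kun}.

We now invert \eqref{kun}. It is induced by
\[
(\sigma,b,r)\longmapsto(\tau\times\sigma,\ \tau\times b,\ (-1)^n\tau\times r).
\]
The image lies in the subcomplex of triples whose first entry is a product with $\tau$. By the K\"unneth formula this subcomplex has the same homology as the whole. On it define a map to $\mathcal C$ by
\[
\Pi(\tau\times\sigma,b,r)=\Bigl(\sigma,\ \w\mapsto(-1)^n\bigl[r(\Theta_t\wedge\w)-b(B_t\wedge\w)\bigr]\Bigr).
\]
This makes sense, since $\Theta_t$ vanishes near $\I$ and $B_t\wedge\w$ is a test form on $Y$.

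We have $b(\theta_1\cdots\theta_n\wedge\w)=0$ by type. With \eqref{cube} and $\int_\tau\Theta_t=1$, this gives $\partial\Pi=(-1)^n\Pi\partial$. As $B_t$ has degree $n-1$, the current $\tau\times b$ kills $B_t\wedge\w$. So $\Pi$ sends the image of $(\sigma,b,r)$ to $(\sigma,r)$, and induces the inverse of \eqref{kun}. Therefore
\begin{equation}\label{cZ}
c(Z)=[\Pi\xi]=\Bigl[\Bigl(\sigma,\ -(-1)^n\int_ZB_t\wedge(\cdot)-(-1)^nI_t\Gamma\Bigr)\Bigr].
\end{equation}

Finally, apply Stokes' formula to $B\wedge\w$ on $[\e,t]\times Z$. This is justified by Lemma~\ref{res} and Remark~\ref{cross}, and there are no residues because $Z$ has zero faces. On this chain,
\[
d(B\wedge\w)=-\Theta\wedge\w+(-1)^{n-1}B\wedge d\w .
\]
Letting $\e\to0$ and using Proposition~\ref{est}, we obtain
\[
K_tZ(\w)=-(-1)^n\int_ZB_t\wedge\w-\int_{(0,t]\times Z}B\wedge d\w .
\]
The last term is a boundary in $\T'$. Hence \eqref{cZ} agrees with \eqref{AJ2}.
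\end{proof}

Every class in $CH^p_{\su}(X|D,n)$ has a representative with zero faces, so $c=AJ_{\su}$. Theorem~\ref{A} now follows from Proposition~\ref{explicit}. Theorem~\ref{B} follows from the same proposition and Lemma~\ref{indep}.

\end{document}
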